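\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pt}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\Succ}[1]{\textsc{Succinct-}#1}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ch}{\mathrm{chart}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{The scope of Rice's theorem for automata networks}
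\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known Rice-like theorems on the dynamics of automata networks concern properties definable in first-order or monadic second-order logic (MSO). We remove the definability assumption. Under the nonuniform Exponential Time Hypothesis, every isomorphism-invariant property of deterministic dynamics that is not constant on networks with small circuits requires time exponential in the number of automata.

We then locate the limits of this theorem. It holds for succinct structures exactly when the signature has at most one function symbol and that symbol is unary. It fails for asynchronous Boolean networks. Relative to an oracle, its general form cannot be strengthened to $\NP$-hardness. For networks of bounded degree, we classify the MSO properties that are unaffected by adding an idle automaton: each is in $\Pt$, or is $\NP$-hard or $\coNP$-hard, according to a syntactic criterion.
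\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask which properties of a finite dynamical system can be read efficiently from a circuit that computes it. A deterministic automata network with $n$ Boolean automata is a map $F:\{0,1\}^n\to\{0,1\}^n$. Its dynamics is the graph with an arc from each $x$ to $F(x)$. This graph can be written down in time $2^n$ times the cost of evaluating $F$, and Rice's theorem suggests that no interesting question about it has a much faster answer. Our main result confirms this for all questions that do not depend on the names of the configurations.

\begin{theoremintro}\label{t:A}
Assume the nonuniform Exponential Time Hypothesis. No nontrivial isomorphism-invariant property of the dynamics of deterministic automata networks can be decided in time $2^{o(n)}\cdot\poly(|C|)$, where $C$ is the circuit of the network.
\end{theoremintro}

Here \emph{nontrivial} means that, for every $\varepsilon>0$ and infinitely many $n$, the property separates two networks with $n$ automata and circuits of size at most $2^{\varepsilon n}$. The property need not be definable in any logic. The formal statement, Theorem~\ref{thm:main}, allows arbitrary alphabets and additional relations on the configurations. It leads to a characterization of the tractable properties (Corollary~\ref{cor:char}).

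Galperin and Wigderson~\cite{GW83} proved that many graph properties become $\NP$-hard when the graph is given by a circuit, and suggested that this is true of all suitably nontrivial properties. Gamard, Guillon, Perrot and Theyssier~\cite{GGPT21} showed that a first-order property of deterministic dynamics is trivial, $\NP$-hard or $\coNP$-hard. Our starting point is the work of Gamard, Goubault-Larrecq, Guillon, Ohlmann, Perrot and Theyssier~\cite{G+26}, which obtains the same hardness for MSO sentences having infinitely many models and countermodels of bounded cliquewidth. It has been extended to deterministic networks and fixed alphabets by Goubault-Larrecq and Perrot~\cite{GLP24}, and to several binary relations by Geniet, Goubault-Larrecq and Perrot~\cite{GGP26}. The last paper states the goal of this line of work, namely to show that every nontrivial question on finite dynamics is hard, and also asks about restricted families of local functions. All these proofs pump models of a formula. They therefore rely on there being finitely many logical types, and nothing of that kind is available for an arbitrary property.

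A second line of work treats properties of Boolean functions. Borchert and Stephan~\cite{BS00} proved a Rice theorem for properties of the number of satisfying assignments. Impagliazzo, Kabanets, Kolokolova, McKenzie and Romani~\cite{IKKMR17} showed that a tractable property with high sensitivity at an easy function yields a satisfiability algorithm. We use their reduction in Section~\ref{sec:sat}. The work consists in showing that invariance under isomorphism forces a form of high sensitivity at a dynamical system that still has a small circuit.

\para{Contributions.}
Besides Theorem~\ref{t:A}, we examine three natural ways of strengthening it.

\emph{Other kinds of dynamics.} One might expect isomorphism invariance to force hardness for every kind of succinct structure. This is false, and the boundary is sharp. Call a signature \emph{tame} if it has at most one function symbol and that symbol is unary.

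\begin{theoremintro}\label{t:B}
Theorem~\ref{t:A} holds for every tame signature. For every other signature, and for the asynchronous dynamics of Boolean networks, some nontrivial isomorphism-invariant property is in $\Ppoly$. If $\mathsf E$ requires circuits of exponential size, such a property exists in $\Pt$.
\end{theoremintro}

Thus the Rice theorem is true for parallel updates and false for asynchronous ones. It also fails for systems with one control bit, which have two transition maps.

\emph{$\NP$-hardness.} The theorems for logics give polynomial-time reductions, while ours takes superpolynomial time. For tame signatures in general, a relativizing proof cannot avoid this.

\begin{theoremintro}\label{t:C}
Relative to some oracle, there is an isomorphism-invariant property of deterministic networks with one unary predicate on configurations that has polynomial-time constructible models and countermodels for all large $n$, and is not $\NP$-hard even under randomized Turing reductions.
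\end{theoremintro}

\emph{Bounded degree.} In applications each automaton reads only a few others; see~\cite{A+25} for the constraints this puts on the dynamics. Some nontrivial properties, such as $F\circ F=F$, then become easy. An \emph{orbit law} is a sentence
\[
\forall x\ \bigl(f^{a_1}(x)=f^{b_1}(x)\ \vee\dots\vee\ f^{a_k}(x)=f^{b_k}(x)\bigr).
\]

\begin{theoremintro}\label{t:D}
Let $\phi$ be an MSO sentence whose truth does not change when an idle Boolean automaton is added to a deterministic network. If $\phi$ is equivalent to a Boolean combination of orbit laws, then testing $\phi$ is in $\Pt$ for every fixed degree bound. Otherwise it is $\NP$-hard or $\coNP$-hard on networks of degree $6$, with alphabets of size bounded in terms of $\phi$.
\end{theoremintro}

\para{Contents.}
Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:stmt} states the main result and outlines its proof, which occupies Sections~\ref{sec:switch} and~\ref{sec:sat}. Sections~\ref{sec:oracle}, \ref{sec:easy} and~\ref{sec:local} prove Theorems~\ref{t:C}, \ref{t:B} and~\ref{t:D}, and can be read in any order. We end with open questions.

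\section{Definitions}\label{sec:def}

We write $[N]=\{0,\dots,N-1\}$, and logarithms are in base $2$. The size of a circuit counts its inputs, gates and wires.

\para{Succinct structures.}
A signature $\sigma$ is a finite set of relation and function symbols of positive arity. A \emph{representation} of a $\sigma$-structure on $[N]$ is a pair $(N,C)$, where $N$ is written in binary and the circuit $C$ evaluates all symbols on arguments of $\lceil\log N\rceil$ bits. Function values are read modulo $N$. The size of the representation is $|C|$, and we always have $|C|\ge\log N$.

A \emph{property} $\Pi$ is a class of finite $\sigma$-structures closed under isomorphism. We write $\Pi(A)\in\{0,1\}$, and say that $\Pi$ \emph{separates} $A$ and $B$ if $\Pi(A)\neq\Pi(B)$. The property is \emph{trivial} if there is $\alpha>0$ such that, for all large $N$, it does not separate two structures on $[N]$ with representations of size at most $N^\alpha$. The cw-nontrivial sentences of~\cite{G+26} are nontrivial in this sense, because the reduction of that paper produces small models and countermodels with the same number of vertices.

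\para{Networks.}
A deterministic automata network is a map from a product of finite alphabets to itself. Numbering the configurations makes it a structure with one unary function $f$. The \emph{orbit} of $x$ is $\{f^i(x):i\ge0\}$. The \emph{height} of $x$ is the least $i$ such that $f^i(x)$ is periodic, and its \emph{period} is the length of the cycle it reaches. A \emph{basin} is a connected component of the dynamics. A non-deterministic network is a structure with one binary relation.

The \emph{asynchronous graph} of $F:\{0,1\}^n\to\{0,1\}^n$ has an arc from $x$ to $x$ with its $i$-th bit flipped whenever $F_i(x)\ne x_i$. It is represented by a circuit for $F$.

\para{Hypotheses.}
We use the following almost-everywhere, nonuniform version of the Exponential Time Hypothesis of~\cite{IP01}.
\begin{quote}
\textbf{nuETH.} There is $\delta\in(0,1)$ such that, for all large $v$, no circuit of size $2^{\delta v}$ decides satisfiability of $3$-CNF formulae on $v$ variables.
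\end{quote}
The phrase ``$\mathsf E$ requires circuits of exponential size'' means that some language decidable in time $2^{O(n)}$ needs circuits of size $2^{\Omega(n)}$ for all large $n$.

\para{Templates and switches.}
An \emph{$m$-template} on $[N]$ is a representation $D$ that may contain oracle gates for a function $\psi:[2^m]\to\{0,1\}$. Each $\psi$ gives a structure $D[\psi]$. Let $0$ be the zero function and $e_y$ the indicator function of $y$. We call $y$ \emph{sensitive} if $\Pi$ separates $D[e_y]$ from $D[0]$. The template is an \emph{$m$-switch} for $\Pi$ if all $y\in[2^m]$ are sensitive.

\section{Statement of the main result and proof outline}\label{sec:stmt}

\para{The problem.}
Fix a property $\Pi$.
\begin{quote}
$\Succ{\Pi}$\\
\emph{Input:} a representation $(N,C)$.\\
\emph{Output:} whether the represented structure is in $\Pi$.
\end{quote}
We say that this problem has circuits of size $g(N,s)$ if, for all $N$ and $s$, some circuit of that size answers correctly on all representations $(N,C)$ with $|C|\le s$.

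\begin{thm}\label{thm:main}
Assume \emph{nuETH} and let $\sigma$ be tame. For every $a\ge1$ there is $\alpha>0$ such that no nontrivial property $\Pi$ of $\sigma$-structures has circuits of size $O(N^\alpha s^a)$ for $\Succ{\Pi}$.
\end{thm}

Circuits simulate deterministic and randomized algorithms with polynomial overhead, so this implies Theorem~\ref{t:A}. The proof never changes $N$. It therefore applies to networks over any fixed alphabet.

\para{Proof outline.}
A switch gives a reduction from SAT: replace $\psi$ by a formula that has at most one solution. To build a switch, start from a structure $A$ that $\Pi$ separates from the identity map, and erase its points a few at a time. At some step the value of $\Pi$ changes. If many unused points are available, the piece erased at that step can be put back in many different places. All the resulting structures are isomorphic, so we have a switch. This use of isolated points goes back to Tur\'an's bound on the sensitivity of graph properties~\cite{Tur84}.

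There are three obstacles. First, $A$ may have no unused points. Second, a piece can be moved only if no arc enters it. Otherwise the predecessor would have to output the new location, which is the unknown solution of the formula. So points must be erased from the leaves inwards. Third, all intermediate structures need small circuits, whereas the height of a point is hard to compute when orbits are long.

One preliminary step removes all three obstacles. We hash the points into $2^m$ classes and try to erase one class. If every choice of class changes $\Pi$, we already have an $m$-switch. If some choice does not, erasing that class frees many points and cuts every orbit to length $2^{m+1}$. Heights then become computable, at a cost of $2^{O(m)}$. This cost is affordable because the second switch has $\frac12\log N$ variables, which is much more than $m$.

\section{Building a switch}\label{sec:switch}

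\begin{prop}\label{prop:switch}
For each tame $\sigma$ there is a constant $c\ge1$ with the following property. Let $N\ge2^{10}$, let $1\le m\le\frac15\log N$, and put $m'=\lfloor\frac12\log N\rfloor$. Suppose that $\Pi$ separates two structures on $[N]$ with representations of size at most $t$. Then $\Pi$ has, on $[N]$, an $m$-switch of size at most $t^c$ or an $m'$-switch of size at most $(2^mt)^c$.
\end{prop}

This section proves the proposition. We may assume that $\sigma$ has a function symbol $f$; if not, add one that $\Pi$ ignores. A point is \emph{blank} if it is fixed by $f$, has no other preimage, and occurs in no tuple of any relation. Let $I_N$ be the structure on $[N]$ in which all points are blank. One of the two given structures, say $A$, satisfies $\Pi(A)\ne\Pi(I_N)$.

For $X\subseteq[N]$, let $A\setminus X$ be the structure on $[N]$ obtained by \emph{erasing} $X$. That is, we delete from the relations all tuples that meet $X$, and we make $x$ a fixed point whenever $x\in X$ or $f(x)\in X$. The points of $X$ are blank in $A\setminus X$, and $(A\setminus X)\setminus Y=A\setminus(X\cup Y)$. Put $L=2^{m+1}$.

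\begin{lem}\label{lem:cut}
There are maps $h_0,\dots,h_k:[N]\to[2^m]$, with $k=\lceil2\log N\rceil$ and $h_0(x)=x\bmod 2^m$, computed by circuits of size $\poly(\log N)$, such that the following holds. For every $y\in[2^m]$, if $X_y=\bigcup_ih_i^{-1}(y)$, then every orbit of $A\setminus X_y$ has at most $L$ points.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_k$ be independent random affine maps from $\mathbb F_2^{\lceil\log N\rceil}$ to $\mathbb F_2^m$. Fix $y$, and fix $x$ such that $x,f(x),\dots,f^{L-1}(x)$ are distinct. By pairwise independence, the number of these points sent to $y$ by $h_i$ has mean $2$ and variance at most $2$. By Chebyshev's inequality it is zero with probability at most $1/2$. Hence all $L$ points avoid $X_y$ with probability at most $N^{-2}$. There are fewer than $N^2$ pairs $(x,y)$, so for some choice of the maps this never happens.

If an orbit of $A\setminus X_y$ had more than $L$ points, its first $L$ points would be distinct and not fixed. They would then be consecutive iterates of $f$ outside $X_y$, a contradiction.
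\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
Define an $m$-template by
\[
D[\psi]=A\setminus\{x:\psi(h_i(x))=1\text{ for some }i\}.
\]
It has size $\poly(t)$, and it satisfies $D[0]=A$ and $D[e_y]=A\setminus X_y$. If it is a switch, we are done. Otherwise fix $y$ such that $A'=A\setminus X_y$ satisfies $\Pi(A')=\Pi(A)\neq\Pi(I_N)$.

\emph{Erasing from the leaves inwards.} Partition $A'$ into \emph{units}: each cycle is a unit, and so is each single non-periodic point. Order the units $U_1,\dots,U_r$ by decreasing height, breaking ties by least element. The height of a point and the least element of its unit can be found from $2L$ iterations of the function of $A'$. So each structure
\[
A_i=A'\setminus(U_1\cup\dots\cup U_i)
\]
has a representation of size $\poly(L,t)$, obtained by comparing this pair of numbers with a constant.

We have $A_0=A'$ and $A_r=I_N$. Choose $i$ with $\Pi(A_{i-1})\ne\Pi(A_i)$, and write $U=U_i=\{u_0,\dots,u_{l-1}\}$, where $l\le L$. Two facts about $U$ are needed.
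\begin{enumerate}
\item In $A_{i-1}$, no point outside $U$ is mapped into $U$. Indeed, a point outside $U$ that $A'$ maps into $U$ has greater height than the points of $U$. It has therefore been erased.
\item $U$ is disjoint from $X_y$. Indeed, each point of $X_y$ is blank in $A'$, so it is a unit whose erasure changes nothing.
\end{enumerate}

\emph{Putting the unit back.} For $z\in[2^{m'}]$ and $j<l$, let
\[
w_{z,j}=y+2^m(zL+j).
\]
These numbers are distinct and smaller than $2^{2m+1+m'}\le2N^{9/10}\le N$. They belong to $h_0^{-1}(y)$, so they are blank in $A_{i-1}$ and lie outside $U$. Let $W_z=\{w_{z,j}:j<l\}$. Let $\pi_z$ exchange $u_j$ with $w_{z,j}$ for every $j<l$ and fix all other points. Let $B_z$ be the image of $A_{i-1}$ under $\pi_z$.

We claim that $B_z$ and $A_i$ agree on all arguments that avoid $W_z$. The set $U$ is blank in both structures, which settles the arguments that meet $U$. On a tuple avoiding $U\cup W_z$, each relation has the same value in both as in $A_{i-1}$. Finally let $x\notin U\cup W_z$. Its image in $A_{i-1}$ is outside $U$ by (1), and outside $W_z$ because $W_z$ is blank. So $x$ has that same image in $B_z$ and in $A_i$.

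Define an $m'$-template $D'$ as follows. For each argument of the form $w_{z,j}$, it queries $\psi(z)$. If no query returns $1$, it answers as in $A_i$. Otherwise it takes the first $z$ with $\psi(z)=1$ and answers as in $B_z$. With the list of elements of $U$ hardwired, this takes size $\poly(L,t)$. Clearly $D'[0]=A_i$, and the claim gives $D'[e_z]=B_z$. Since $B_z$ is isomorphic to $A_{i-1}$, every $z$ is sensitive.
\end{proof}

\section{A reduction from SAT to \texorpdfstring{$\Succ{\Pi}$}{Succinct-Pi}}\label{sec:sat}

The next proposition is the reduction of~\cite{IKKMR17}, stated for switches.

\begin{prop}\label{prop:sat}
Suppose that $\Succ{\Pi}$ has circuits of size $O(N^\alpha s^a)$, and that $\Pi$ has an $m$-switch of size $T$ on $[N]$. Then satisfiability of $3$-CNF formulae on $m$ variables has circuits of size $O(m^{O(a)}N^\alpha T^a)$.
\end{prop}

\begin{proof}
Given a formula $S$, let $\psi$ be its conjunction with a random system of affine equations, chosen as in the isolation lemma of Valiant and Vazirani~\cite{VV86}. If $S$ is unsatisfiable, then $\psi=0$. Otherwise, with probability $\Omega(1/m)$, we have $\psi=e_y$ for some $y$.

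Replace each oracle gate of the switch $D$ by a fixed circuit of size $\poly(m)$ that evaluates $\psi$ from the bits describing $S$ and the equations. This gives a representation of $D[\psi]$ of size $T\cdot\poly(m)$. Each bit of its description is a constant or a copy of one of those bits. Decide whether $\Pi(D[\psi])\ne\Pi(D[0])$, with $\Pi(D[0])$ hardwired. The test never accepts an unsatisfiable formula, and it accepts a satisfiable one with probability $\Omega(1/m)$. There are $2^{O(m^3)}$ formulae, so the disjunction of $\poly(m)$ trials with suitably fixed random bits is correct on all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ from nuETH and $c$ from Proposition~\ref{prop:switch}. Put
\[
\gamma=\frac{\delta}{5ac},\qquad\alpha=\frac{\delta\gamma}{2(1+ac)}.
\]
Suppose that $\Pi$ is nontrivial and has circuits of size $O(N^\alpha s^a)$. For infinitely many $N$, Proposition~\ref{prop:switch} applies with $t=N^\alpha$ and $m=\lfloor\gamma\log N\rfloor$.

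If it gives an $m$-switch, Proposition~\ref{prop:sat} gives circuits for $m$ variables of size
\[
N^{\alpha(1+ac)+o(1)}=2^{(\delta/2+o(1))m}.
\]
If it gives an $m'$-switch, we obtain circuits for $m'$ variables of size
\[
N^{\alpha(1+ac)+ac\gamma+o(1)}\le N^{3\delta/10+o(1)}=2^{(3\delta/5+o(1))m'}.
\]
For large $N$, both alternatives contradict nuETH.
\end{proof}

\begin{cor}\label{cor:char}
Assume \emph{nuETH} and let $\sigma$ be tame. Then $\Succ{\Pi}\in\Pt$ if and only if the following three conditions hold:
\begin{enumerate}
\item $\Pi$ is trivial;
\item $\Pi$ is in $\Pt$ on structures given by their tables;
\item $\Pi(I_N)$ is computable in time $\poly(\log N)$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (1) is necessary by Theorem~\ref{thm:main}. The other two are necessary because tables, and the structure $I_N$, are easily turned into representations. Conversely, let $\alpha$ witness triviality. If $N$ is large and $|C|\le N^\alpha$, answer $\Pi(I_N)$. Otherwise $N$ is polynomial in $|C|$, and we compute the tables.
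\end{proof}

First-order sentences always satisfy (2) and (3). So under nuETH, a first-order sentence is tractable on succinct graphs exactly when it is trivial in our sense. This includes the cw-trivial sentences left unclassified in~\cite{G+26}.

\begin{rem}
A weaker hypothesis suffices to exclude polynomial time when the separated structures have representations of size $\poly(n)$, where $n=\log N$. Take $m=\lceil2^{\sqrt{\log n}}\rceil$. If $\Succ{\Pi}\in\Ppoly$, the two propositions give circuits of size $2^{O(\log^2m)}$ for $m$ variables, or of size $2^{n^{o(1)}}$ for $\lfloor n/2\rfloor$ variables. It is thus enough to assume that, for some $\delta>0$, $3$-SAT needs size $2^{v^\delta}$ for all large $v$.
\end{rem}

\section{\texorpdfstring{$\NP$}{NP}-hardness fails relative to an oracle}\label{sec:oracle}

The factor $2^m$ in Proposition~\ref{prop:switch} pays for following orbits. We now show that a superpolynomial loss is unavoidable for relativizing arguments. The signature consists of $f$ and a unary predicate $P$.

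For large $n$, put $N=2^n$ and $L=L(n)=2^{\lceil\log^2n\rceil}$. Choose distinct random points $z_0,\dots,z_{L-1}\in[N]$ and random bits $b_0,\dots,b_{L-1}$, independently for each $n$. Define an oracle $O=(O_n)$ by
\[
O_n(z_i)=(z_{i+1\bmod L},\,b_i),\qquad O_n(x)=(x,0)\ \text{ for all other }x.
\]
A structure with $2^n$ points is in $\Pi$ if it has a periodic point $w$ of period $L$ such that $P(f^i(w))=b_i$ for all $i<L$. Structures of other sizes, and those with $n$ small, are not in $\Pi$. The oracle $O_n$ itself represents a model, and $I_N$ is a countermodel. In this section, templates may also contain $O$-gates of any length.

\begin{prop}\label{prop:oracle}
With probability $1$, for all large $n$, every template on $[2^n]$ of size at most $L(n)^{1/5}$ has at most $L(n)^3$ sensitive values.
\end{prop}

Put $t=\lfloor L^{1/5}\rfloor$. For large $n$ we have $t\ge n$, and there are at most $2^{t^2}$ templates of size at most $t$. We regard a template as computing $(f(x),P(x))$ from $x$. We fix the oracles of the other lengths.

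A \emph{run} of a template is specified by an input $x$ and an index $j\le t$. If $j=0$, all $\psi$-gates return $0$. Otherwise the $j$-th such gate is the first to return $1$, and a later gate returns $1$ exactly when it has the same argument. There are at most $2Nt$ runs, and their specifications do not depend on $O$. Every evaluation of $D[0]$ or of some $D[e_y]$ is one of them.

The next lemma is in the spirit of presampling arguments for random oracles~\cite{Unr07}.

\begin{lem}\label{lem:known}
With probability at least $1-2^{-t^2}$, every template of size at most $t$ has a set $R$ of fewer than $L/2$ points such that fewer than $K=16t^2L$ of its runs query some $z_i\notin R$.
\end{lem}

\begin{proof}
Fix a template, and execute a sequence of at most $k=t^2$ runs one after another. A \emph{discovery} is a query to $O_n$ at some $z_i$ that has not previously appeared as a query or an answer. The sequence is \emph{lucky} if each of its runs makes a discovery.

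At any moment at most $2kt\le N/2$ points have appeared. Given the history, the other points are symmetric, and at most $L$ of them are on the cycle. So each query is a discovery with conditional probability at most $2L/N$. The expected number of lucky sequences of length $k$ is therefore at most
\[
(2Nt)^k(2tL/N)^k=(K/4)^k.
\]
By Markov's inequality and a union bound, with probability at least $1-2^{t^2}4^{-k}=1-2^{-t^2}$ every template has fewer than $K^k$ of them.

In that event, some lucky sequence of length less than $k$, possibly empty, has fewer than $K$ lucky extensions by one run. At most $2t^3$ points appear in it. Let $R$ consist of the points of the cycle that lie fewer than $t$ steps after one of these. Then $|R|\le2t^4<L/2$. A run that does not give a lucky extension makes no discovery. It can reach new points of the cycle only by following answers of the oracle, so every $z_i$ that it queries is in $R$.
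\end{proof}

\begin{lem}\label{lem:read}
With probability at least $1-2^{-t^2}$, the following holds for every template $D$ of size at most $t$ and every $y$. If $\Gamma$ is a cycle witnessing $D[e_y]\in\Pi$, then the evaluations of $D[e_y]$ on $\Gamma$ together query at least $L/2$ of the points $z_i$.
\end{lem}

\begin{proof}
Fix the points $z_i$, the template, the value $y$ and a starting point $w$. Following $D[e_y]$ for $L$ steps from $w$ produces a word of $L$ bits, and it learns $b_i$ only by querying $z_i$. The probability that this word equals $b_0\cdots b_{L-1}$ while fewer than $L/2$ of the $z_i$ are queried is at most $2^{-L/2}$. There are at most $2^{t^2+t+n}$ choices of $(D,y,w)$, and $L\ge t^5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
By the Borel--Cantelli lemma, almost surely both lemmas apply for all large $n$. Call $x$ \emph{active} for $y$ if the evaluation of $D[0]$ at $x$ queries $\psi(y)$. Each point is active for at most $t$ values. If $x$ is not active for $y$, then $D[e_y]$ and $D[0]$ agree at $x$.

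If $D[0]\in\Pi$, fix a witnessing cycle. A value $y$ can be sensitive only if some point of this cycle is active for it. This leaves at most $Lt$ values.

If $D[0]\notin\Pi$, choose a witnessing cycle $\Gamma_y$ in $D[e_y]$ for each sensitive $y$. It contains a point active for $y$, since otherwise it would be a witness in $D[0]$. If $x\in\Gamma_y$, then $\Gamma_y$ follows the orbit of $x$ in $D[0]$ up to its first point active for $y$. So one of the first $L$ points of that orbit is active for $y$. It follows that each $x$ lies on at most $Lt$ of the cycles $\Gamma_y$. By Lemma~\ref{lem:read}, each $\Gamma_y$ contains the input of one of the fewer than $K$ exceptional runs of Lemma~\ref{lem:known}. Hence there are at most $KLt=16t^3L^2\le L^3$ sensitive values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Fix $O$ as in the proposition. We first check that a template of size $s$ has at most $2^{s^{o(1)}}$ sensitive values. Only templates on some $[2^n]$ matter, and $n\le s$. If the proposition applies, we have the bound $L(s)^3$. If not, then $n$ is bounded or $\log^2n\le5\log s$, and we use the trivial bound $s2^n$.

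We add a second oracle $Q$, and allow $Q$-gates in representations. The language of words $1^m$ such that $Q$ contains a string of length $m$ is in $\NP$ relative to $(O,Q)$. We build $Q$ in stages, so as to defeat each clocked polynomial-time randomized machine $M$ with access to $O$, $Q$ and $\Succ{\Pi}$.

At the stage of $M$, the oracle $Q$ is finite and is frozen up to some length. Take a much larger $m$, and let $\psi$ be the part of $Q$ at length $m$. After hardwiring the rest of $Q$, each query of $M(1^m)$ to $\Succ{\Pi}$ is a template of size $\poly(m)$. For each random tape, consider the computation with $\psi=0$. Changing $\psi$ to $e_y$ alters one of its oracle answers for at most $\poly(m)\,2^{m^{o(1)}}\le2^m/10$ values of $y$. So some $y$ changes the acceptance probability by at most $1/10$. Then $M$ errs with probability greater than $1/3$ for $\psi=0$ or for $\psi=e_y$. Make that choice, and freeze $Q$ up to the running time of $M$.
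\end{proof}

\section{Nontrivial properties that are tractable}\label{sec:easy}

\begin{prop}\label{prop:easy}
For asynchronous graphs, and for each signature that is not tame, there is a property $\Pi$ with $\Succ{\Pi}\in\Ppoly$ such that a model and a countermodel of every large admissible size $N$ can be constructed in time $\poly(\log N)$. If $\mathsf E$ requires circuits of exponential size, then $\Pi$ can be chosen with $\Succ{\Pi}\in\Pt$.
\end{prop}

The admissible sizes are the powers of $2$ for asynchronous graphs, and all integers otherwise. With Theorem~\ref{thm:main}, the proposition proves Theorem~\ref{t:B}.

The property will say that most of the structure is a tree hanging from one point. The word ``most'' cannot mean an exact threshold, which would give a switch. It cannot mean an approximate threshold either, since the answer must not depend on the circuit. We first construct a notion of ``most'' that avoids both problems.

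\para{Thick sets.}
For $\ell\ge1$ and $j\ge3$, fix a nonempty multiset $S_{\ell,j}\subseteq\{0,1\}^\ell$ of size $\poly(\ell,2^j)$ with the following property. Every circuit of size at most $2^j$ accepts a fraction of $S_{\ell,j}$ that is within $2^{-j}$ of its acceptance probability. Such multisets exist, by a Chernoff bound and a union bound. If $\mathsf E$ requires circuits of exponential size, they can be computed in time $\poly(\ell,2^j)$, by the theorem of Impagliazzo and Wigderson~\cite{IW97}. In the rest of this section, ``efficient'' means polynomial time given the multisets with $\ell$ and $2^j$ polynomially bounded.

For $W\subseteq\{0,1\}^\ell$, let $d_j(W)$ be the fraction of $S_{\ell,j}$ that lies in $W$. Call $W$ \emph{thick} if
\[
d_j(W)\ge\tfrac12+3\cdot2^{-j}\qquad\text{for all }j\ge3.
\]
The definition refers only to the set $W$. A circuit for $W$ will serve to bound the number of conditions to check. Program size plays a similar role in Friedberg's example~\cite{Fri58}, as explained by Hoyrup and Rojas~\cite{HR17}.

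\begin{lem}\label{lem:thick}
The set $\{0,1\}^\ell$ is thick. Every thick set has density greater than $1/2$. Thickness can be decided efficiently from any circuit for the set.
\end{lem}

\begin{proof}
The first claim is clear. Suppose that $W$ has a circuit of size at most $2^J$, with $J\ge3$, and satisfies the condition for $j=J$. Then its density is at least $\frac12+2\cdot2^{-J}$, which proves the second claim. For $j>J$, it follows that
\[
d_j(W)\ge\tfrac12+2\cdot2^{-J}-2^{-j}\ge\tfrac12+3\cdot2^{-j}.
\]
So only the conditions with $j\le J$ need to be checked.
\end{proof}

\para{Charts.}
Suppose that to each structure of size $N$ and each point $r$ we associate a partial map $\ch_r$ from $\{0,1\}^\ell$ to the structure, where $\ell=\ell(N)$ satisfies $N\le4\cdot2^\ell$. We call this a \emph{system of charts} if:
\begin{enumerate}
\item the maps $\ch_r$ are injective and commute with isomorphisms;
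\item $\ch_r(a)$, and whether it is defined, can be computed in polynomial time from a representation, $r$ and $a$;
\item there is a map $\rt$, also computable in polynomial time from a representation, such that $\rt(\ch_r(a))=r$ whenever $\ch_r(a)$ is defined.
\end{enumerate}

\begin{lem}\label{lem:chart}
For any system of charts, ``the domain of some $\ch_r$ is thick'' is an isomorphism-invariant property that can be decided efficiently on representations.
\end{lem}

\begin{proof}
Invariance follows from (1). For a given $r$, condition (2) and Lemma~\ref{lem:thick} let us test whether the domain of $\ch_r$ is thick. If it is, then $\{x<N:\rt(x)=r\}$ has at least $N/8$ elements, by (1) and (3). This set has density at least $1/16$ among the strings of length $\lceil\log N\rceil$, and it has a circuit of size at most a fixed polynomial $s$ in $|C|$. It therefore meets $S_{\lceil\log N\rceil,j}$, where $j\ge5$ is least with $2^j\ge s$. So it suffices to test $r=\rt(x)$ for each $x<N$ in that multiset.
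\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
In each case we give a system of charts, a structure in which one chart is total, and a structure in which every chart has at most one point in its domain. By Lemma~\ref{lem:thick}, these are a model and a countermodel.

\emph{Asynchronous graphs.} Let $N=2^n$ and $\ell=n$, and view $a$ as a subset of $[n]$. The chart at $r$ is empty unless $r$ has out-degree $0$. In that case start at $r$, and go through the elements $k\in a$ in decreasing order. For each $k$, move to the unique in-neighbor of the current vertex that has in-degree $k$ and out-degree $1$. The last vertex is $\ch_r(a)$. The value is undefined if, at some step, such an in-neighbor does not exist or is not unique.

The map $\rt$ follows outgoing arcs as long as the out-degree is $1$, for at most $n$ steps. From $\ch_r(a)$ it retraces the path and stops at $r$. The in-degrees of the vertices met before $r$ are the elements of $a$, so the chart is injective. All of this takes polynomial time, because the in- and out-neighbors of a configuration are among its $n$ neighbors in the hypercube.

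For the model take
\[
F_i(x)=x_i\wedge(x_0\vee\dots\vee x_{i-1}),\qquad i\in[n],
\]
where the empty disjunction is $0$. The only arc leaving $x\ne0$ clears its lowest $1$. If that $1$ is in position $p$, with $p=n$ for $x=0$, then the in-neighbors of $x$ are obtained by setting a bit $k<p$, and the $k$-th of them has in-degree $k$. Hence $\ch_0$ is total. For the countermodel take the identity network, whose graph has no arcs.

\emph{Two unary functions $f_0,f_1$.} Let $N\ge4$ and $\ell=\lfloor\log N\rfloor-1$. For a binary word $w$, let $x\cdot w$ be the result of applying $f_{w_1},f_{w_2},\dots$ to $x$ in turn. Define $\ch_r(a)$ to be $x=r\cdot a$, provided that $x\cdot0^\ell=r$ and that, for every $j\in\{1,\dots,\ell\}$,
\[
x\cdot0^{j-1}=r\cdot0^ja_{j+1}\cdots a_\ell\,0^{j-1}\quad\Longleftrightarrow\quad a_j=0.
\]
These conditions recover $a_\ell,a_{\ell-1},\dots,a_1$ in turn from $x$ and $r$, so the chart is injective. Put $\rt(x)=x\cdot0^\ell$.

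For the model, identify $2^{\ell+1}$ of the points with $\{0,1\}^\ell\times\Z_2$ and let
\[
f_b(u_1\cdots u_\ell,\,e)=(u_2\cdots u_\ell\,b,\ e+1).
\]
Both functions fix the remaining points. Take $r=(0^\ell,0)$. Then $x\cdot 0^\ell=r$, and the two sides of the $j$-th equation have the same second coordinate. Their first coordinates are $a_j\cdots a_\ell0^{j-1}$ and $0a_{j+1}\cdots a_\ell0^{j-1}$. So $\ch_r$ is total. For the countermodel, let both functions be the identity. All the equations then hold, so only $a=0^\ell$ is in the domain.

\emph{A function $g$ of arity $k\ge2$.} Use the previous charts for the terms $f_0(x)=g(x,\dots,x)$ and $f_1(x)=g(x,\dots,x,f_0(x))$. In the model and the countermodel above, every fixed point of $f_0$ is fixed by $f_1$. Both are therefore realized by letting $g(x_1,\dots,x_k)$ be $f_0(x_1)$ if $x_k=x_1$, and $f_1(x_1)$ otherwise.

Every signature that is not tame contains two unary functions or a function of arity at least $2$. The property ignores all other symbols.
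\end{proof}

\section{Networks of bounded degree}\label{sec:local}

A network has \emph{degree $d$} if each local function reads at most $d$ automata. In this section the local functions are given by their tables, and different automata may have different alphabets. We call a property \emph{hard} if it is $\NP$-hard or $\coNP$-hard, under many-one reductions, on networks of degree $6$ with alphabets of some bounded size.

A property is \emph{qualitative} if it depends only on the set of isomorphism types of the basins. The \emph{shape} of a point is the pair $(\tau,p)$ formed by its height and its period. The shape of a basin is its maximal height together with its period. Write $(\tau',p')\le(\tau,p)$ if $\tau'\le\tau$ and $p'$ divides $p$. Let $\Sh(F)$ be the set of pairs that lie below the shape of some point of $F$.

\begin{prop}\label{prop:shape}
A qualitative property that is not hard depends only on $\Sh(F)$.
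\end{prop}

This holds for arbitrary properties. Logic enters only in the second step, Proposition~\ref{prop:long}.

\para{Gadgets.}
Let $S$ be a $3$-CNF formula with $m\ge2$ clauses. A \emph{gadget} for $S$ has idle Boolean automata that hold an assignment, one \emph{control} automaton with state $u$, and some \emph{register} automata. We write $c_i\in\{0,1\}$ for the value of the $i$-th clause. The assignment never changes, so the dynamics is a disjoint union with one part for each assignment.

We can \emph{adjoin} any fixed system $F_0$ to a gadget. To do so, add the points of $F_0$ to the control alphabet; on these states the control follows $F_0$ and the registers are idle. This adds copies of $F_0$ to the dynamics. In all our gadgets, a register reads at most the control, itself, one other register and three variables. The control reads itself and at most one register. So the degree is at most $6$.

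We repeatedly use the following consequence of the definition of hardness.
\begin{quote}
$(\ast)$ Suppose that $\Pi$ is not hard. If a gadget gives $\Pi$ one value for all satisfiable $S$ and one value for all unsatisfiable $S$, then these two values are equal.
\end{quote}

For $r\ge2$, define a linear map $M_c$ on $\Z_r^m$ by
\[
(M_cv)_i=v_i-c_iv_{i+1},\qquad\text{indices modulo }m.
\]
If some $c_i$ is $0$, then $M_c$ is bijective. If all $c_i$ are $1$, its kernel consists of the $r$ constant vectors. Similar local maps occur in randomized encodings~\cite{AIK06}, and the hardness of injectivity for local maps goes back to Durand~\cite{Dur94}.

Let $\Pi$ be qualitative and not hard, and view it as a function of finite sets of basins. Say that a basin $B$ \emph{yields} a basin $B'$ if there is a finite set $\cT\ni B'$ such that $\Pi(\cS)=\Pi(\cS\cup\cT)$ for every finite $\cS\ni B$. This relation is reflexive and transitive. Moreover, it implies
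\begin{equation}\label{eq:yield}
\Pi(\cS)=\Pi(\cS\cup\cT)=\Pi(\cS\cup\{B'\})\qquad\text{for all }\cS\ni B,
\end{equation}
where the second equality applies the definition to $\cS\cup\{B'\}$.

Let $B_{\tau,p}$ be the cycle of length $p$ with a path of $\tau$ further points attached to each of its points. The \emph{subtree} at a non-periodic point $w$ consists of $w$ and its iterated preimages.

\begin{lem}\label{lem:moves}\leavevmode
\begin{enumerate}
\item A basin $B$ yields the basin obtained by deleting a subtree, and the basin obtained by attaching a second copy of that subtree to the same point.
\item A basin of shape $(\tau,p)$ yields $B_{\tau,p}$.
\item If $p'$ divides $p$, then $B_{\tau,p}$ yields $B_{\tau,p'}$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we give a gadget in which a falsifying assignment produces only copies of the initial basin, and a satisfying assignment produces a fixed finite set $\cT$ of basins. We then adjoin the disjoint union of $\cS$ and apply $(\ast)$. The map of the control alphabet is denoted by $g$.

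(1) Consider the subtree at $w$. The control alphabet is $B$, and the register is $v\in\Z_2^m$. Send $(w,v)$ to $(g(w),M_cv)$, and send $(u,v)$ to $(g(u),v)$ for $u\ne w$. The copy of the rest of $B$ with index $v'$ receives $|M_c^{-1}(v')|$ copies of the subtree. This number is always $1$ for a falsifying assignment. It takes exactly the values $0$ and $2$ for a satisfying one.

(2) There is nothing to prove if $\tau=0$. Otherwise, let the control alphabet be the given basin $B$, and let $v\in\Z_{2p}^m$. If $u$ is non-periodic and $g(u)$ is periodic, send $(u,v)$ to $(g^{1+v_1}(u),M_cv)$. Otherwise send it to $(g(u),v)$. In other words, the trees of copy $v$ are attached to the cycle of copy $M_cv$, all rotated by $v_1$.

When $M_c$ is bijective, every basin is isomorphic to $B$. For a satisfying assignment, $v_1$ takes every value once on each nonempty fiber of $M_c$. So $\cT$ consists of the bare cycle and of the cycle carrying every rotation of the trees twice. In the latter, each periodic point carries a tree of height $\tau$. Deleting subtrees by (1) leaves $B_{\tau,p}$.

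(3) The control alphabet is $B_{\tau,p'}$, and $v\in\Z_p^m$. Send $(u,v)$ to $(g(u),v+(1-c_i)_i)$. For a falsifying assignment, all orbits of this translation have length $p$. The product of $B_{\tau,p'}$ with a cycle of length $p$ is a union of copies of $B_{\tau,p}$. For a satisfying assignment, the translation is the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Every rooted tree of height at most $\tau$ can be obtained from a path of height $\tau$ by deleting and duplicating subtrees: give the root the right number of children, then treat each child in the same way. By Lemma~\ref{lem:moves}, a basin therefore yields every basin of smaller or equal shape. If $\Sh(F)=\Sh(G)$, we can add the basins of $G$ to $F$ one at a time by~\eqref{eq:yield}, and symmetrically. Hence $\Pi(F)=\Pi(F\sqcup G)=\Pi(G)$.
\end{proof}

\begin{prop}\label{prop:long}
Let $\Pi$ be qualitative, definable in MSO, and not hard. There is $k$ such that $\Pi$ is constant on the systems that have a point of height at least $k$ or period at least $k$.
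\end{prop}

\begin{proof}
By Proposition~\ref{prop:shape}, we may write $\Pi(\cA)$ for a finite nonempty set $\cA$ of shapes. Realize each shape $(\tau,p)$ by a path of $\tau$ points leading to a cycle of length $p$. The MSO types, of any fixed quantifier rank, of paths with marked ends are ultimately periodic in the length. Replacing a subpath by one of the same type does not change the type of the graph; see~\cite{Lib04} for these standard facts. So there is $k\ge1$ with the following \emph{pumping rule}. In any shape of $\cA$, a coordinate that is at least $k$ can be replaced by any integer at least $k$ that is congruent to it modulo $k$, without changing $\Pi(\cA)$.

\emph{Long transients.} Suppose that $(\tau,p)\in\cA$ with $\tau\ge k$, and let $(\tau',p')$ be any shape. We show that
\begin{equation}\label{eq:trans}
\Pi(\cA)=\Pi(\cA\cup\{(\tau',p')\}).
\end{equation}
Put $j=\tau'$. Given $S$, let $T$ be the least integer with $T\ge\max(\tau,j+m+1)$ and $T\equiv\tau\pmod k$. The gadget has Boolean registers $b_1,\dots,b_T$ and $a_1,\dots,a_{T+j}$, and a control $u\in\Z_{p'}$. The updates are
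\[
b_1\leftarrow1,\quad b_i\leftarrow b_{i-1},\qquad a_1\leftarrow1,\quad a_i\leftarrow a_{i-1}\wedge\gamma_i,\qquad u\leftarrow u+a_{T+j}.
\]
Here $\gamma_{j+1+i}=c_i$ for $1\le i\le m$, and all other $\gamma_i$ are $1$.

For a falsifying assignment, let $h$ be the first index with $\gamma_h=0$. The registers $a_i$ stabilize within $\max(h-1,T+j-h+1)\le T$ steps, and $a_{T+j}$ ends at $0$. The greatest shape is therefore $(T,1)$, and it is attained when all $b_i$ start at $0$. For a satisfying assignment, the greatest shape is $(T+j,p')$. Adjoin a system realizing $\cA$. By the pumping rule and $(\ast)$,
\[
\Pi(\cA)=\Pi(\cA\cup\{(\tau,1)\})=\Pi(\cA\cup\{(\tau+j,p')\}).
\]
The same argument applies to $\cA\cup\{(\tau',p')\}$. It gives the same right-hand side, because $(\tau',p')\le(\tau+j,p')$. This proves~\eqref{eq:trans}.

\emph{Long periods.} Suppose that $(\tau,p)\in\cA$ with $p\ge k$. We show that
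\begin{equation}\label{eq:per}
\Pi(\cA)=\Pi(\cA\cup\{(k+1,p)\}).
\end{equation}
Fix a prime $r\equiv1\pmod k$. Repeat clauses so that $m$ is a power of $r$; then $m>k$ and $m\equiv1\pmod k$. The gadget has $u\in\Z_p$ and $v\in\Z_r^m$, and sends $(u,v)$ to $(u+1,M_cv)$. Write $M_c=\mathrm{Id}-E$. In characteristic $r$ we have $M_c^m=\mathrm{Id}-E^m$.

For a falsifying assignment, $E^m=0$, so $M_c^m=\mathrm{Id}$. All shapes then have the form $(0,pr^e)$, and the pumping rule replaces them by $(0,p)$. For a satisfying assignment, $E$ is the cyclic shift. Then $M_c^m=0$ and $M_c^{m-1}=\mathrm{Id}+E+\dots+E^{m-1}\ne0$. The greatest shape is $(m,p)$, which the pumping rule replaces by $(k+1,p)$. Adjoining a system realizing $\cA$ and applying $(\ast)$ gives~\eqref{eq:per}.

\emph{Conclusion.} If $\cA$ has a shape with a coordinate at least $k$, then $\Pi(\cA)=\Pi(\cA\cup\cB)$ for every $\cB$. For a long transient this follows from~\eqref{eq:trans}. For a long period, add $(k+1,p)$ by~\eqref{eq:per}, add $\cB$ by~\eqref{eq:trans}, and remove $(k+1,p)$ by~\eqref{eq:per}. If $\cB$ also has such a shape, symmetry gives $\Pi(\cA)=\Pi(\cB)$.
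\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
An orbit law fails exactly when some $x$ satisfies a fixed number of disequalities $F^{a_i}(x)\ne F^{b_i}(x)$. For each $i$, choose an automaton at which the two sides are to differ. There are polynomially many choices. For bounded degree, the chosen coordinates depend on a bounded number of coordinates of $x$, and we try all their values. So orbit laws, and their Boolean combinations, are in $\Pt$.

Conversely, adding an idle Boolean automaton replaces $F$ by $F\sqcup F$. Suppose that $F$ and $G$ have the same basins up to multiplicity. After enough doublings they satisfy the same MSO sentences of the quantifier rank of $\phi$, because such sentences count the copies of a graph only up to a threshold~\cite[Lemma~4.2]{G+26}. So $\phi$ is qualitative.

Suppose that $\phi$ is not hard, and let $J_0=\{(\tau,p):\tau<k,\ p<k\}$, with $k$ from Proposition~\ref{prop:long}. By Propositions~\ref{prop:shape} and~\ref{prop:long}, the truth of $\phi$ is determined by which downward closed sets $J\subseteq J_0$ contain $\Sh(F)$. Finally, $\Sh(F)\subseteq J$ is expressed by the orbit law
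\[
\forall x\bigvee_{(\tau,p)\in J}f^{\tau+p}(x)=f^\tau(x).\qedhere
\]
\end{proof}

\section{Discussion and future work}

Theorems~\ref{t:A} and~\ref{t:B} identify what the Rice phenomenon depends on. With one function, an algorithm can only move forward along an orbit, and the structure can be taken apart from its leaves. With two functions, or with asynchronous updates, a single point can give an address to most of the others. Invariance under isomorphism then no longer prevents a property from depending on a small, well-chosen set of points.

Theorem~\ref{t:C} uses a unary predicate. We do not know whether, for a single function alone, every property with constructible models and countermodels is $\NP$-hard under randomized reductions. We also do not know the best exponent in Theorem~\ref{thm:main}. It would be interesting to decide whether some nontrivial property of deterministic dynamics can be tested in time $N^{1-\varepsilon}\poly(|C|)$.

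For bounded degree, Theorem~\ref{t:D} does not cover sentences that count basins, such as ``there is exactly one fixed point'', and its reductions use alphabets that depend on the sentence. Removing either restriction seems to require a better understanding of which dynamics are realizable with bounded degree~\cite{A+25}. Outside MSO there are further tractable cases. For example, whether at least half of the configurations of a bounded-degree Boolean network are fixed can be decided in polynomial time, by the threshold-counting algorithm of Akmal and Williams~\cite{AW21}. A classification of all properties of bounded-degree networks would have to account for these.

\end{document}
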